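# Exact Likelihood and Sharp Sampling Conditions for Incomplete Trajectories under the Flight-Pause Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The observed-data likelihood of the flight-pause model was previously available for special missing-data patterns, under an independence approximation. We give the exact likelihood for every pattern and an algorithm that evaluates it with a guaranteed relative error. We then find an explicit effective sample size. When the correlation between successive flights exceeds $-1/2$, the maximum likelihood estimator is consistent if and only if this quantity diverges, and otherwise no estimator is consistent. The bound $-1/2$ cannot be lowered. Away from one hypersurface of parameters, the same quantity gives the optimal rate of estimation.

## 1 Introduction

Phones used in mobility studies record location intermittently, often to save power. Following Barnett and Onnela (2020), the resulting trajectories are commonly described by flights and pauses. Jurek, Calder and Zigler (2022), henceforth JCZ, turned this description into a generative model, the *flight-pause model* (FPM).

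The main result of JCZ, their Proposition 5, is an observed-data log-likelihood for the on-off recording scheme. It rests on their Assumption 2, that the first flight of an observed block is independent of the preceding increment. The model violates this assumption whenever flights are correlated. The formula also leaves out isolated locations and the displacement across each gap. JCZ measure sample size by the number of fully observed increments, and conclude that recording every other location yields no information about the parameters.

Related models have been studied in animal movement. For moving-resting processes the forward algorithm gives the exact likelihood (Pozdnyakov et al., 2018), but there no velocity is carried across a gap. Fischer, McClintock and Kristensen (2026) treat switching correlated random walks, including measurement error, through banded and Laplace approximations, and study identifiability by simulation. The closest theory for long gaps concerns independent, equally spaced increments. Duval and Hoffmann (2011) follow the Fisher information of a compound Poisson process across time scales, and Duval (2014) shows that estimation can become impossible as the spacing grows.

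We remove the independence assumption and the restriction on the pattern, and we use every recorded location. We then determine exactly which schedules allow the parameters to be learned. For example, $n$ locations spaced $m\ge2$ steps apart have effective sample size of order $n/m^4$, so recording every other location gives the usual $\sqrt n$ rate.

Section 2 fixes the model and Section 3 gives the likelihood. Section 4 contains the main statistical results, Section 5 treats imputation, and Section 6 lists what remains open. Proofs are in the appendices.

## 2 Statistical formulation of the model

### 2.1 Standard parametrization

We use the standard parametrization of JCZ, indexed by time instead of by increment. Write $\theta=(a,b,\rho,\sigma)$ for their $(\theta_1,\dots,\theta_4)$, and let
$$\Theta=(0,1)^2\times(-1,1)\times(0,\infty).$$
Let $Y_t=1$ if the step from $t-1$ to $t$ is a flight, and $Y_t=0$ otherwise. This is a Markov chain on $\{0,1\}$ with
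$$P=\begin{pmatrix}1-b&b\\a&1-a\end{pmatrix},\qquad \pi=\frac b{a+b},\qquad\boldsymbol\pi=(\pi_0,\pi_1)=(1-\pi,\pi).$$
The flights $V_j\in\mathbb R^2$ are independent of $Y$, and $V_j$ is $\rho V_{j-1}$ plus independent $N(0,\sigma^2I_2)$ noise. Both processes are taken to be stationary. With $J_t=Y_1+\dots+Y_t$, the location at time $t$ is $S_t=S_0+V_1+\dots+V_{J_t}$. The pair $X_t=(Y_t,V_{J_t})$ is a stationary Markov chain.

We use the derived parameters
$$\lambda=1-a-b,\quad x=\frac ab,\quad r=\frac{1+\lambda}{1-\lambda},\quad\gamma=\frac{\sigma^2}{1-\rho^2},\quad\kappa=\frac{\sigma^2}{(1-\rho)^2},\quad\beta=\frac{\kappa\rho}{1-\rho^2}.$$
We write $[k]=1+\rho+\dots+\rho^{k-1}$, and $\phi_v$ for the $N(0,vI_2)$ density.

### 2.2 Schedules and displacements

A *schedule* is a sequence of recording times $0=t_0<t_1<\cdots$, with *gaps* $m_i=t_i-t_{i-1}$. A gap of length one is a *unit gap*. The data are the displacements $D_i=S_{t_i}-S_{t_{i-1}}$ for $i\le n$. Let $K_i$ be the number of flights in gap $i$, and write $X_{t_i}=(\eta_i,U_i)$.

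Given $K=(K_i)$, the two spatial coordinates of $D=(D_i)$ are independent centered Gaussian vectors. Summing the covariances $\gamma\rho^{|j-j'|}$ shows that each has covariance matrix
$$\Sigma(K)=\kappa\operatorname{diag}(K)+\beta\,\Omega,\tag{1}$$
where
$$\Omega_{ii}=-2(1-\rho^{K_i}),\qquad\Omega_{ij}=(1-\rho^{K_i})(1-\rho^{K_j})\rho^{K_{i+1}+\dots+K_{j-1}}\quad(i<j).$$
Thus $k$ consecutive flights have variance $v_k=\kappa k-2\beta(1-\rho^k)$ per coordinate. The covariance matrix $\Gamma$ of one coordinate of $(V_0,\dots,V_J)$ has a tridiagonal inverse. Bounding the spectral density gives
$$c_-I\preceq\Gamma\preceq c_+I,\qquad\Sigma(K)\succeq c_-\operatorname{diag}(K),\qquad c_\pm=\sigma^2/(1\mp|\rho|)^2.\tag{2}$$

## 3 Observed-data likelihood

Let the matrix $Q_m(k)$ be the coefficient of $\zeta^k$ in $\{P\operatorname{diag}(1,\zeta)\}^m$. Its $(y,y')$ entry is $\Pr(J_m=k,Y_m=y'\mid Y_0=y)$.

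Suppose a gap contains $k\ge1$ flights and the preceding flight was $u$. In each coordinate, the displacement and the last flight are then jointly Gaussian, with mean $(\rho[k]u,\rho^ku)$ and covariance
$$\sigma^2\sum_{j=1}^k([j],\rho^{j-1})^\top([j],\rho^{j-1}).$$
For $k\ge2$ they have a density $g_k(u;d,u')$. With $\mathrm{Dir}$ denoting a point mass, define measures in $u'$ by
$$H_0(u,d;\cdot)=\mathrm{Dir}_u,\qquad H_1(u,d;\cdot)=\phi_{\sigma^2}(d-\rho u)\,\mathrm{Dir}_d,\qquad H_k(u,d;du')=g_k(u;d,u')\,du'.$$
Call $k_i\in\{0,\dots,m_i\}$ *admissible* if it is zero exactly when $d_i=0$.

**Proposition 1.** *For every schedule, the density of $D$ with respect to $(\mathrm{Dir}_0+\mathrm{Leb})^{\otimes n}$ is*
$$L_n(\theta)=\sum_{k\ \mathrm{admissible}}\big\{\boldsymbol\pi Q_{m_1}(k_1)\cdots Q_{m_n}(k_n)\mathbf 1\big\}\,\varphi_k(d),\tag{3}$$
*where $\varphi_k$ is the Gaussian density of the nonzero displacements given by (1). It is also the total mass of $\alpha_n$, where $\alpha_0(y,du)=\pi_y\phi_\gamma(u)\,du$ and*
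$$\alpha_i(y',du')=\sum_y\ \sum_{k\ \mathrm{admissible}}Q_{m_i}(k)_{yy'}\int\alpha_{i-1}(y,du)\,H_k(u,d_i;du').\tag{4}$$
*If the recording times are chosen from earlier records and external randomness, by a rule free of $\theta$, the likelihood is proportional to $L_n$.*

Any other initial law is handled by changing $\alpha_0$. After an observed flight, $\alpha_i$ is a point mass, so the likelihood factorizes there. Between observed flights, however, (3) can have exponentially many terms. The next result removes this obstacle.

**Proposition 2.** *Let $0<\varepsilon<1/2$, and put $\ell=\log(2n/\varepsilon)$, $R=\max_i|d_i|$ and $\bar m=\max_im_i$. For every data set, $L_n(\theta)$ can be computed deterministically with relative error at most $\varepsilon$ in*
$$O\big(t_n\,\ell^{3/2}(R+\sqrt\ell)^3+\bar m^2\big)$$
*arithmetic operations and evaluations of elementary functions. The constant is uniform on compact subsets of $\Theta$.*

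For bounded gaps and data generated by the model, $R=O_P(\sqrt{\log n})$, so the cost is linear up to logarithms. The algorithm is a grid filter (Kitagawa, 1987), and the exponential accuracy of the trapezoidal rule is classical (Trefethen and Weideman, 2014). What we prove is a *relative* error bound that holds for all terms of (3) simultaneously.

## 4 Data collection mechanisms

In this section schedules are deterministic. We write $\hat\theta_n$ for a measurable maximizer of $L_n$ over a compact set $\Theta_0$ containing the true value.

### 4.1 Effective sample size

**Definition 1.** Among the first $n$ gaps, let $n_1$ count the unit gaps, and let $n_{11}$ count the indices $i<n$ with $m_i=m_{i+1}=1$. Put $A_j=\sum_{i\le n,\ m_i\ge2}m_i^{-j}$. The *effective sample size* is
$$n_{\rm eff}=n_{11}+A_4+\min(n_1,A_2).$$

Informally, a gap of length $m$ carries information of order $1$ about the diffusivity. It carries order $m^{-2}$ about two further functions of $\theta$, and order $m^{-4}$ about the remaining one. Isolated unit gaps can supply the remaining one, which explains the minimum.

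Let $\Theta_+=\{\theta\in\Theta:\rho>-1/2\}$.

**Proposition 3.** *Fix any infinite schedule.*

*(a) If $n_{\rm eff}\to\infty$ and $\Theta_0\subset\Theta_+$, then $\hat\theta_n$ is consistent at every point of $\Theta_0$.*

*(b) If $n_{\rm eff}$ stays bounded, then arbitrarily close to each $\theta\in\Theta$ there is $\theta'\ne\theta$ such that no estimator is consistent at both points.*

### 4.2 Rates of estimation

Let $\mathcal Z=\{\theta:2x=1+3r^2\}$. The two *sides* of this hypersurface are the sets on which either strict inequality holds.

**Proposition 4.** *The constants $c$ and $C$ below do not depend on $n$ or on the schedule.*

*(a) For every closed ball $\mathcal B\subset\Theta$ of positive radius, every estimator $\tilde\theta$ satisfies*
$$\sup_{\theta\in\mathcal B}E_\theta|\tilde\theta-\theta|^2\ge\frac c{1+n_{\rm eff}}.$$

*(b) If $\Theta_0\subset\Theta_+$ lies on one side of $\mathcal Z$, then*
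$$\sup_{\theta\in\Theta_0}E_\theta|\hat\theta_n-\theta|^2\le\frac C{1+n_{\rm eff}}.$$

*(c) In the setting of Proposition 3(a), $\hat\theta_n-\theta=O_P(n_{\rm eff}^{-1/2})$ at every $\theta\in\Theta_0\setminus\mathcal Z$.*

*(d) Among schedules whose gaps are at most a fixed $M$, the bound in (b) holds for every compact $\Theta_0\subset\Theta$, with $C$ depending on $M$. For these schedules $1+n_{\rm eff}\asymp n$.*

### 4.3 Examples

**Example 1 (On-off recording).** Record $o$ locations, skip $u\ge1$, and repeat $J$ times. Uniformly in $o$, $u$ and $J$,
$$n_{\rm eff}\asymp\begin{cases}J/u^4,&o=1,\\ J/u^2,&o=2,\\ Jo,&o\ge3.\end{cases}$$
Three consecutive locations per cycle therefore make the rate independent of the length of the break. By Proposition 4(d), every fixed on-off scheme gives the $\sqrt n$ rate throughout $\Theta$. This includes recording every other location.

**Example 2 (Growing gaps).** If $m_i=\lceil i^\nu\rceil$ with $\nu>0$, consistent estimation on $\Theta_+$ is possible exactly when $\nu\le1/4$.

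**Example 3 (The bound $-1/2$ is sharp).** Take
$$(a,b,\rho,\gamma)=\left(\tfrac15,\tfrac13,-\tfrac9{16},8\right)\qquad\text{and}\qquad\left(\tfrac12,\tfrac12,-\tfrac37,7\right).$$
For both, the displacement over two steps is a Gaussian mixture with variances $0,7,8$ and weights $\frac14,\frac12,\frac14$. Both have diffusivity $\pi\kappa=7/5$. Let gaps of length two alternate with gaps that grow sufficiently fast. Then $n_{\rm eff}\to\infty$, yet no estimator is consistent at both points. Such pairs exist with both values of $\rho$ arbitrarily close to $-1/2$. Appendix E gives the details.

## 5 Trajectory imputation

JCZ impute gaps by a simplified sampler that adjusts the last increment to fit. Proposition 2 yields an exact sampler.

**Proposition 5.** *For any schedule, the whole trajectory can be drawn exactly from its conditional law given $D$ and $\theta$. The expected cost is of the order given in Proposition 2 with $\varepsilon=1/4$.*

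The sampler proposes flight counts from the grid filter and corrects them by rejection. Each proposal is accepted with probability at least $3/5$. The imputed trajectory passes through every recorded location, including isolated ones.

## 6 Conclusions and discussion

Inference under the FPM needs neither independent blocks nor fully observed increments. On $\Theta_+$, the exact likelihood recovers the parameters whenever any method can, and $n_{\rm eff}$ compares designs before data are collected.

We have not proved asymptotic normality or identified efficiency constants. For unbounded gaps we prove consistency on $\mathcal Z$, but no rate there. Proposition 2 concerns evaluating the likelihood, not the cost of maximizing it. Like JCZ, we assume that locations are recorded without error.

## Appendix A Preliminary facts

Parameters range over a compact set $\Theta_1\subset\Theta$ whose interior contains the parameter set under discussion. Constants $c,C$ may depend on $\Theta_1$ and on moment exponents, but not on the schedule. Put $B_j=\sum_{i\le n}m_i^{-j}=n_1+A_j$, and
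$$\tau_1=\kappa\pi,\qquad\tau_2=\tau_1^2xr,\qquad\tau_3=\tfrac12\tau_1^3x(x-1)(3r^2-1),\qquad\chi=\tfrac14\tau_1^2x(r^2-1).$$

**Fact 1.** *Consider a gap of length $m$ containing $K$ flights, and let $W=v_K$.*

*(i) $\Pr(|K-\pi m|\ge s\mid Y_0)\le Ce^{-cs^2/m}$.*

*(ii) The first three cumulants of $W$ are*
$$\tau_1m-2\beta+O(e^{-cm}),\qquad\tau_2m-2\chi+O(e^{-cm}),\qquad\tau_3m+O(1).$$

*(iii) Let $\xi=\kappa(K-\pi m)/m$ and $M_j=E[\xi^j;\,Y_m=y'\mid Y_0=y]$. There are smooth functions $\mu_y,\nu_y$ of $\theta$, with $\sum_y\pi_y\mu_y=\sum_y\pi_y\nu_y=0$, such that up to errors $O(m^{-2})$*
$$M_0=\pi_{y'},\qquad M_1=\pi_{y'}(\mu_y+\nu_{y'})/m,\qquad M_2=\pi_{y'}\tau_2/m,\qquad M_3=M_4=0.$$

*The error bounds in (ii) and (iii) also hold for gradients in $\theta$.*

*Proof.* The martingale $\sum_{t\le m}(Y_t-b-\lambda Y_{t-1})$ equals $(1-\lambda)(K-\pi m)+O(1)$. Azuma's inequality gives (i).

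For (ii), write $W=\kappa K-2\beta+2\beta\rho^K$. By (i), the last term contributes $O(e^{-cm})$ to the cumulants. The same is true of their gradients, since the score of the chain is $O(m)$. For $\tilde Y=Y-\pi$ and $0\le s\le t$,
$$E\tilde Y_0\tilde Y_t=\pi(1-\pi)\lambda^t,\qquad E\tilde Y_0\tilde Y_s\tilde Y_t=\pi(1-\pi)(1-2\pi)\lambda^t.$$
Summing these and using $\lambda/(1-\lambda)^2=(r^2-1)/4$ gives (ii).

For (iii), the matrix $P\operatorname{diag}(1,e^{\kappa\zeta})$ has a simple dominant eigenvalue for $\zeta$ near zero. Hence
$$E[e^{\zeta m\xi};\,Y_m=y'\mid Y_0=y]=\mathsf r_y(\zeta)\,\mathsf l_{y'}(\zeta)\,e^{m\Lambda(\zeta)}+O(e^{-cm}),$$
where $\mathsf r_y(0)=1$, $\mathsf l_y(0)=\pi_y$ and $\Lambda(\zeta)=\tau_2\zeta^2/2+O(\zeta^3)$. This holds analytically on a complex neighborhood of $(0,\theta)$, so it may be differentiated. Normalize by $\sum_y\pi_y\mathsf r_y=1$, and set $\mu_y=\mathsf r_y'(0)$ and $\nu_y=\mathsf l_y'(0)/\pi_y$. Then $\sum_y\pi_y\mu_y=0$, and $E\xi=0$ gives $\sum_y\pi_y\nu_y=0$. ∎

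**Fact 2.** *Each of $(\tau_1,\beta,\tau_2,x)$, $(\tau_1,\gamma,x,\lambda)$ and $(\tau_1,\gamma,x,\tau_2)$ is a global smooth coordinate system on $\Theta$. The map $(\tau_1,\beta,\tau_2,\chi)$ is injective. The map $\Phi=(\tau_1,\beta,\tau_2,\tau_3)$ is an injective local diffeomorphism on each side of $\mathcal Z$. If $\Phi(\theta)=\Phi(\theta')$ and $\theta\ne\theta'$, then neither point lies on $\mathcal Z$.*

*Proof.* The values $\tau_1$ and $x$ give $\pi$ and $\kappa$. Either $\beta/\kappa=\rho/(1-\rho^2)$ or $\kappa/\gamma=(1+\rho)/(1-\rho)$ then gives $\rho$, and $\tau_2$ gives $\lambda$. All these operations are smooth.

Now fix $\tau_1,\beta,\tau_2$, so that $\bar r=xr$ is fixed. Then
$$\chi=\tfrac14\tau_1^2(\bar r^2/x-x),\qquad\tau_3=\tfrac12\tau_1^3(3\bar r^2-3\bar r^2/x-x^2+x).$$
The first is strictly decreasing in $x$. The second is strictly concave in $x$, with derivative $\tau_1^3(1+3r^2-2x)/2$. ∎

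We use repeatedly that an injective $C^1$ map with injective derivative is bi-Lipschitz on compact sets.

**Fact 3.** *Let $Z_i$ be a centered function of $(X_t)_{t_{i-1}\le t\le t_{i+1}}$. For $2\le p<\infty$,*
$$\Big\|\sum_iZ_i\Big\|_p^2\le C\sum_i\|Z_i\|_p^2.$$

*Proof.* Split a centered function of $X_t$ into a function of $Y_t$ and a part that is centered given $Y_t$. Conditioning on $X_0$ contracts the first in $L^2$ by $|\lambda|^t$. Given the path of $Y$, it contracts the second by $|\rho|^{J_t}$, by the Hermite expansion. Fact 1(i) therefore gives exponential decay in $L^2$. Riesz–Thorin interpolation with $L^\infty$ gives it in $L^p$.

Let $\mathcal F_i$ be generated by the path up to $t_i$, and trivial for $i<0$. Then
$$Z_i=\sum_{j\ge0}\big\{E[Z_i\mid\mathcal F_{i+1-j}]-E[Z_i\mid\mathcal F_{i-j}]\big\}.$$
For fixed $j$, the summands are martingale differences in $i$, with norms at most $Ce^{-cj}\|Z_i\|_p$. Apply Burkholder's inequality and sum over $j$. ∎

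## Appendix B Results from Sections 3 and 5

*Proof of Proposition 1.* By (2), $D_i=0$ almost surely exactly when $K_i=0$. Conditioning on $K$ gives (3), and the Markov property of $X$ gives (4). For adaptively chosen times, the probability of the chosen schedule given the trajectory depends only on recorded values and is free of $\theta$. It therefore factors out of the integral over missing locations, as in Rubin (1976). ∎

*Proof of Proposition 2.* Run (4), keeping the point masses and replacing Lebesgue measure by $h^2$ times counting measure on $(h\mathbb Z\cap[-\Lambda_0,\Lambda_0])^2$. Here
$$h=c/\sqrt\ell,\qquad\Lambda_0=C(R+\sqrt\ell).$$
There are $G=O(\sqrt\ell\,(R+\sqrt\ell))$ points per axis, and at most one additional point mass is carried at any stage. Each kernel factorizes over the two axes, so it can be applied in $O(G^3)$ operations. There are $O(t_n)$ kernels, and tabulating the $Q_m(k)$ costs $O(\bar m^2)$.

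The output is (3) with each $\varphi_k$ replaced by a lattice sum $\tilde\varphi_k$. All weights are nonnegative, so it suffices to prove
$$|\tilde\varphi_k/\varphi_k-1|\le\varepsilon\quad\text{for every admissible }k.\tag{5}$$
This ratio is the lattice sum of a Gaussian density $f$. It is the conditional density, given $K=k$ and $D=d$, of $U_0$ and those $U_i$ with $k_i\ge2$. Its dimension is $\nu\le2n+2$.

*Covariance.* For independent standard flights, the conditional covariance is diagonal, with entries $1$ or $1-1/k_i$. Schur complements are monotone. By (2), the covariance of $f$ therefore lies between $c_-I/2$ and $c_+I$.

*Mean.* We use the banded-inverse argument of Demko, Moss and Smith (1984) in one spatial coordinate. Group the flights into blocks by gap, with $V_0$ as an extra unconstrained block. Their conditional mean minimizes $v^\top\Gamma^{-1}v$ subject to the block sums. Let $v^0$ equal $d_i/k_i$ on block $i$ and zero on the extra block. Let $\Pi$ be the orthogonal projection onto vectors whose constrained block sums vanish. The minimizer is
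$$v=v^0-\sum_{j\ge0}(\Pi-c_-\Pi\Gamma^{-1}\Pi)^j\,c_-\Pi\Gamma^{-1}v^0.$$
The $j$th operator has norm at most $(1-c_-/c_+)^j$, and it links only blocks at most $j+1$ apart. Each block of $v^0$ has norm at most $R$. Every entry of $v$ is thus bounded by
$$R+R\sum_{j\ge0}(1-c_-/c_+)^j\sqrt{2j+3}\le CR.$$

*Quadrature.* By Poisson summation, whatever the mean of $f$,
$$\Big|h^\nu\sum_{w\in h\mathbb Z^\nu}f(w)-1\Big|\le\Big(\sum_{j\in\mathbb Z}e^{-c'j^2/h^2}\Big)^\nu-1\le\varepsilon/2,$$
provided the constant in $h$ is small. Exponential tilting changes only the mean of $f$, so this bound also yields a Chernoff bound on the lattice. The lattice mass on which some coordinate is more than $s$ from its mean is at most $4\nu e^{-s^2/(2c_+)}$. With $s=C\sqrt\ell$, this is at most $\varepsilon/2$, which proves (5). ∎

*Proof of Proposition 5.* Take $\varepsilon=1/4$ and draw $(\eta,k)$ by backward sampling in the grid filter. Compute $\tilde\varphi_k$ on the grid and $\varphi_k$ by the Kalman filter. Accept with probability $3\varphi_k/(4\tilde\varphi_k)$, which lies in $[3/5,1]$ by (5). The accepted pair has the exact conditional law of $(\eta,K)$.

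Fill in $Y$ within each gap using the table of $Q_m(k)$. Given $Y$, the flights form a linear Gaussian state-space model, which can be sampled by the method of Carter and Kohn (1994). Each step is within the stated cost. ∎

## Appendix C Upper bounds on information

**Fact 4.** *Let a dot denote differentiation along a direction of bounded length, and let $\mathcal S$ be the corresponding derivative of $\log L_n$. For $2\le p<\infty$, the quantity $\|\mathcal S\|_p^2$ is at most*

*(i) $Cn$ in every direction;*

*(ii) $C(1+B_2)$ if $\dot\tau_1=0$;*

*(iii) $C(1+B_4)$ if $\dot\tau_1=\dot\beta=\dot\tau_2=0$;*

*(iv) $C(1+n_{11}+A_2)$ if $\dot\pi=\dot\rho=\dot\sigma=0$.*

*Proof.* Except when proving (i), assume $\dot\tau_1=0$. By (3),
$$\mathcal S=E\Big[\frac{\dot\pi_{\eta_0}}{\pi_{\eta_0}}+\sum_iq_i+G(\dot\Sigma)\ \Big|\ D\Big],\qquad q_i=\frac{\dot Q_{m_i}(K_i)_{\eta_{i-1}\eta_i}}{Q_{m_i}(K_i)_{\eta_{i-1}\eta_i}}.$$
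Here $G(\Xi)$ is the derivative of $\log\varphi_K(D)$ when $\Sigma$ moves in direction $\Xi$. Each $q_i$ is a conditional expectation of a sum of $m_i$ bounded martingale differences. Hence $|q_i|\le Cm_i$ and $E[q_i^2\mid\eta_{i-1}]\le Cm_i$.

We may replace any term by another with the same conditional expectation given $D$. The aim is to reach a sum of small local terms.

*Step 1: the Gaussian term.* In this step, indices with $K_i=0$ are deleted. Given $K$, the variable $G(\Xi)$ is a centered Gaussian quadratic form. By (2) and the equivalence of moments of such forms,
$$E[|G(\Xi)|^p\mid K]^{2/p}\le C\sum_{i,j}\frac{\Xi_{ij}^2}{K_iK_j}.$$
Let $\mathcal K_m=\{k\ge2:|k-\pi m|\le m^{3/4}\}$. By Fact 1(i), its complement has probability at most $Ce^{-c\sqrt m}$. Set
$$\Xi=\dot\Sigma-\dot\kappa\operatorname{diag}(K_i1\{K_i\in\mathcal K_{m_i}\})=\dot\beta\,\Omega+\beta\dot\rho\,\partial_\rho\Omega+\dot\kappa\operatorname{diag}(K_i1\{K_i\notin\mathcal K_{m_i}\}).$$
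The entries of $\Omega$ and $\partial_\rho\Omega$ decay geometrically in the number of intervening flights. Thus, for some $\varrho<1$,
$$\sum_{i,j}\frac{\Omega_{ij}^2}{K_iK_j}\le C\sum_iK_i^{-2},\qquad\sum_{i,j}(\partial_\rho\Omega_{ij})^2\le C\sum_i\varrho^{K_i}.$$
Minkowski's inequality and Fact 1(i) give
$$\|G(\Xi)\|_p^2\le C(\dot\beta^2B_2+B_4).\tag{6}$$

Let $\nabla_d^2$ be the Laplacian in the displacement, and put
$$w_i=\tfrac12\dot\kappa K_i\,1\{K_i\in\mathcal K_{m_i}\}\,\frac{\nabla_d^2g_{K_i}}{g_{K_i}}(U_{i-1};D_i,U_i).$$
When $K_i\ge2$, the variable $d_i$ enters the joint law of $(D,U)$ only through $g_{K_i}$. The heat equation therefore gives $G(\dot\Sigma-\Xi)=E[\sum_iw_i\mid K,D]$.

The Schur complement comparison of Appendix B shows that the variance of $D_i$ given $U_{i-1},U_i$ and $K_i=k$ is at least $c_-(k-1)$. Hence $\|w_i\|_p\le C$, and $g_k\le C$ for all $k\ge2$.

*Step 2: one gap.* Let $\mathcal G=\sigma(D,U)$, and define $e_i=E[q_i+w_i\mid\mathcal G,\eta]$. Drop the index $i$ and put
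$$z=1+|u|^2+|u'|^2+|d|^2/m,\qquad\mathcal E=\{K\ge2,\ z\le m^{1/4}\}.$$
Take $\mathcal E$ empty when $m$ is below a large constant. The event $\mathcal E$ is $\mathcal G$-measurable, because almost surely $K\ge2$ exactly when $d\notin\{0,u'\}$. Also $\Pr(\mathcal E^c)\le Ce^{-cm^{1/4}}$.

On $\mathcal E$, with endpoint types $y,y'$, Bayes' formula gives $e=T'_{yy'}/T_{yy'}$, where
$$T=\sum_{k\ge2}Q_m(k)g_k,\qquad T'=\sum_{k\ge2}\dot Q_m(k)g_k+\sum_{k\in\mathcal K_m}Q_m(k)\tfrac12\dot\kappa k\,\nabla_d^2g_k.$$

Given $K=k$, the covariances of the pairs $(D,U)$, $(D,U')$ and $(U,U')$ are $\gamma\rho[k]$, $\gamma[k]$ and $\gamma\rho^k$. Regress $D$ on $(U,U')$. For a constant $\omega=\omega(\theta)$, this leads to the approximation
$$\tilde g(\xi)=\phi_\gamma(u')\,\phi_{m(\tau_1+\xi)-\omega}\Big(d-\frac{\rho u+u'}{1-\rho}\Big),\qquad\xi=\frac{\kappa k}m-\tau_1.$$
Precisely, on $\mathcal E$ and for $k\in\mathcal K_m$,
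$$g_k=\tilde g(\xi)+O(e^{-cm})\tilde g(0),\qquad\tfrac12\dot\kappa k\,\nabla_d^2g_k=\dot\xi\,\tilde g'(\xi)+O(e^{-cm})\tilde g(0).$$
The second identity uses $\dot\xi=\dot\kappa k/m$, which holds because $\dot\tau_1=0$. Since $z|\xi|\le C$, we have $|\tilde g^{(j)}(\xi)|\le Cz^j\tilde g(0)$ for $j\le5$.

Counts outside $\mathcal K_m$ are negligible. Their total weight under $Q+|\dot Q|$ is at most $Cme^{-c\sqrt m}$, while $g_k\le C$ and $\tilde g(0)\ge cm^{-1}e^{-Cm^{1/4}}$.

Set $\psi_j=\tilde g^{(j)}(0)/(j!\,\tilde g(0))$ on $\mathcal E$, and $\psi_j=0$ off it. Taylor's formula gives
$$\frac T{\tilde g(0)}=\sum_{j=0}^4\psi_jM_j+O(z^5m^{-2}),\qquad\frac{T'}{\tilde g(0)}=\sum_{j=0}^4\psi_j\dot M_j+O(z^5m^{-2}).$$
For the remainders we used that $E|\xi|^5$, $E|q\xi^5|$ and $E\xi^4$ are all $O(m^{-2})$. By Fact 1(iii), on $\mathcal E$,
$$T_{yy'}=\tilde g(0)\,\pi_{y'}\Big\{1+\frac{\psi_1(\mu_y+\nu_{y'})+\psi_2\tau_2}m+O(z^5m^{-2})\Big\}.\tag{7}$$
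The expansion of $T'$ is obtained by differentiating (7) with $\tilde g(0)$ and the $\psi_j$ held fixed. The expression in braces is uniformly close to one.

Write $\mathbf O(s)$ for a function of the path in at most two adjacent gaps whose $L^p$ norm is at most $C_ps$ for every finite $p$. Divide the two expansions, and use Hölder's inequality off $\mathcal E$. For every gap this gives
$$e_i=\frac{\dot\pi_{\eta_i}}{\pi_{\eta_i}}+\frac{\psi_{1,i}(\dot\mu_{\eta_{i-1}}+\dot\nu_{\eta_i})+\psi_{2,i}\dot\tau_2}{m_i}+\mathbf O(m_i^{-2}).\tag{8}$$

*Step 3: cancellation between gaps.* For $1\le i<n$, the explicit terms of $\sum_je_j$ that involve $\eta_i$ add up to
$$\zeta_i=\frac{\dot\pi_{\eta_i}}{\pi_{\eta_i}}+\frac{\psi_{1,i}\dot\nu_{\eta_i}}{m_i}+\frac{\psi_{1,i+1}\dot\mu_{\eta_i}}{m_{i+1}}.$$
Condition on $\mathcal G$ and on all $\eta_j$ with $j\ne i$. On $\mathcal E_i\cap\mathcal E_{i+1}$, the probability that $\eta_i=y$ is proportional to $T^{(i)}_{\eta_{i-1}y}T^{(i+1)}_{y\eta_{i+1}}$. By (7), the centering of $\mu$ and $\nu$, and the bound on $\Pr(\mathcal E^c)$, this probability is
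$$\pi_y\Big\{1+\frac{\psi_{1,i}\nu_y}{m_i}+\frac{\psi_{1,i+1}\mu_y}{m_{i+1}}\Big\}+\mathbf O(m_i^{-2}+m_{i+1}^{-2}).$$
Up to an error of the same order, the conditional mean of $\zeta_i$ is therefore
$$\sum_y\dot\pi_y+\frac{\psi_{1,i}}{m_i}\sum_y(\dot\pi_y\nu_y+\pi_y\dot\nu_y)+\frac{\psi_{1,i+1}}{m_{i+1}}\sum_y(\dot\pi_y\mu_y+\pi_y\dot\mu_y).$$
All three sums are derivatives of constants, so they vanish. The terms involving $\eta_0$ and $\eta_n$ are $\mathbf O(1)$. Thus $\mathcal S$ is the conditional expectation given $D$ of
$$G(\Xi)+\mathbf O(1)+\mathbf O(1)+\dot\tau_2\sum_{i\le n}\frac{\psi_{2,i}}{m_i}+\sum_{i\le n}\mathbf O(m_i^{-2})+\sum_{i<n}\mathbf O(m_i^{-2}+m_{i+1}^{-2}).$$
Since $E\mathcal S=0$, we may center every term. Fact 3 and (6) prove (ii) and (iii).

*Step 4: the remaining cases.* In (iv), $\dot\Sigma=0$ and $w_i=0$, and (8) gives $e_i=\mathbf O(1/m_i)$. This suffices for the gaps with $m_i\ge2$. At most $1+n_{11}$ unit gaps come first or follow another unit gap, and each contributes $\mathbf O(1)$.

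For any other unit gap, $e_i=\dot P_{\eta_{i-1}\eta_i}/P_{\eta_{i-1}\eta_i}$. Condition on $\mathcal G$ and on all types except $\eta_{i-1}$. By (7), the probability that $\eta_{i-1}=y$ is $\pi_yP_{y\eta_i}/\pi_{\eta_i}+\mathbf O(1/m_{i-1})$. Since $\dot{\boldsymbol\pi}=0$, we have $\boldsymbol\pi\dot P=0$. The conditional mean of $e_i$ is therefore $\mathbf O(1/m_{i-1})$, and Fact 3 gives (iv).

Finally, every direction is the sum of one with $\dot\tau_1=0$ and one in which only $\sigma$ varies. For the latter, the score given $K$ is a bounded multiple of a centered chi-square variable with at most $2n$ degrees of freedom. This and (ii) give (i). ∎

We now choose coordinates adapted to the schedule:
$$\vartheta=\begin{cases}(\tau_1,\beta,\tau_2,x),&n_1\le A_2,\\(\tau_1,\gamma,x,\lambda),&n_1>A_2.\end{cases}$$
Give them the weights $(\omega_1,\dots,\omega_4)=(n,B_2,B_2,n_{\rm eff})$. In the first case $B_4\le n_{\rm eff}$, and in the second $n_{11}+A_2\le n_{\rm eff}$. Fact 4 therefore yields
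$$\|\partial\log L_n/\partial\vartheta_j\|_p^2\le C(1+\omega_j),\qquad j=1,\dots,4.\tag{9}$$
Write $\Delta$ for the difference between values at $\theta$ and $\theta'$, and define
$$d_n(\theta,\theta')^2=\sum_j\omega_j(\Delta\vartheta_j)^2.$$
Since $n_{\rm eff}\le2B_2\le2n$, we have $d_n^2\ge c\,n_{\rm eff}|\Delta\theta|^2$.

## Appendix D Separation of parameter values

Assume $n\ge2$. Let $\delta_i(\theta,\theta')$ be the supremum of $|\Delta Ef|$ over functions $f(D_i,D_{i+1})$ whose $L^{32}$ norm is at most one throughout $\Theta_1$. Put
$$s_n^2=\sum_{i<n}\delta_i^2.$$
Then $s_n$ is a pseudometric and is nondecreasing in $n$. It is lower semicontinuous, because each $E_\theta f$ is continuous by Scheffé's lemma and uniform integrability.

**Fact 5.** $\int\sqrt{L_n(\theta)L_n(\theta')}\le C\,s_n(\theta,\theta')^{-16}$.

*Proof.* Choose $f_i$ with $\Delta Ef_i\ge\delta_i/2$. The two means of $\sum_i\delta_if_i$ differ by at least $s_n^2/2$. By Fact 3, its centered $L^{32}$ norm is at most $Cs_n$ under either parameter. Thresholding at the midpoint gives a test whose error probabilities are at most $Cs_n^{-32}$. Apply Cauchy–Schwarz on the acceptance and rejection regions. ∎

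**Fact 6.** *Suppose $\Theta_1\subset\Theta_+$.*

*(a) For each $c_0>0$ there is $C$ such that $|\Delta\Phi|\ge c_0|\Delta\theta|$ implies $d_n\le Cs_n$.*

*(b) If $n_{\rm eff}\to\infty$ and $\theta\ne\theta'$, then $s_n(\theta,\theta')\to\infty$.*

*Proof.* Let $D^*$ be $D_i$, $D_{i+1}$ or their sum, and let $m$ be the time it spans. The statistics $|D^*|^{2j}/m^j$ have bounded moments, and $E|D^*|^{2j}=2^jj!\,EW^j$. Hence the $j$th cumulant of $W/m$ changes by at most $C\delta_i$, for $j\le3$. Fact 1(ii) gives
$$|\Delta\tau_1-2\Delta\beta/m|\le C\delta_i+Ce^{-cm}|\Delta\theta|,\tag{10}$$
$$|\Delta\tau_2/m-2\Delta\chi/m^2|\le C\delta_i+Ce^{-cm}|\Delta\theta|,\tag{11}$$
$$|\Delta\tau_3|/m^2\le C\delta_i+Cm^{-3}|\Delta\theta|.\tag{12}$$
Apply (10) to the shorter of the two gaps and to their union, which is at least twice as long. This gives
$$|\Delta\tau_1|+|\Delta\beta|/m\le C\delta_i+Ce^{-cm}|\Delta\theta|,\qquad m=\min(m_i,m_{i+1}).\tag{13}$$
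Every gap belongs to one or two adjacent pairs, so these inequalities can be squared and summed.

*Short gaps.* Over a unit gap, $\Pr(D_i\ne0)=\pi$ and $E|D_i|^2=2\pi\gamma$. Thus
$$n_1\{(\Delta x)^2+(\Delta\gamma)^2\}\le Cs_n^2.\tag{14}$$
Over a fixed span $m\ge2$, the characteristic function of the displacement is $\sum_{k=0}^mp_ke^{-v_k|t|^2/2}$, where $p_k=\Pr(K=k)>0$. Since $\rho>-1/2$,
$$v_{k+1}-v_k=\gamma(1+2\rho[k])>0.$$
Exponentials with distinct rates are linearly independent over the polynomials. So the characteristic function determines all the pairs $(p_k,v_k)$, and its derivative vanishes only if their derivatives do. These pairs determine $\theta$ smoothly through
$$v_1=\gamma,\qquad v_2=2\gamma(1+\rho),\qquad\sum_kkp_k=m\pi,\qquad p_0=(1-\pi)(1-b)^{m-1}.$$
The characteristic function is therefore bi-Lipschitz in $\theta$, in the supremum norm. Two adjacent unit gaps form a span of length two. Hence, for each $M$,
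$$\big(n_{11}+\#\{i:2\le m_i\le M\}\big)|\Delta\theta|^2\le C_Ms_n^2.\tag{15}$$

*Unit gaps combined with long gaps.* Let $A_2^M=\sum_{m_i>M}m_i^{-2}$. By (10) and (11),
$$A_2^M\{(\Delta\tau_1)^2+(\Delta\tau_2)^2\}\le Cs_n^2+CM^{-2}A_2^M|\Delta\theta|^2.$$
Combine this with (14) and the coordinates $(\tau_1,\gamma,x,\tau_2)$. We obtain
$$\min(n_1,A_2^M)|\Delta\theta|^2\le Cs_n^2+CM^{-2}\min(n_1,A_2^M)|\Delta\theta|^2.$$
For a large fixed $M$, the last term can be absorbed. With (15), this gives
$$\{n_{11}+\min(n_1,A_2)\}|\Delta\theta|^2\le Cs_n^2.\tag{16}$$

*Proof of (a).* Let $I$ index the gaps longer than $M$ that have a neighbor longer than $M$. Set $\delta_0=\delta_n=0$. For $i\in I$, (11)–(13) give
$$\frac{|\Delta\Phi|}{m_i^2}\le C(\delta_{i-1}+\delta_i)+\frac{C|\Delta\theta|}{Mm_i^2}.$$
Take $M$ large in terms of $c_0$. Then $\sum_{i\in I}m_i^{-4}|\Delta\theta|^2\le Cs_n^2$.

The other terms of $A_4$ are of two kinds. Gaps that have length in $[2,M]$, or a neighbor of such a length, are covered by (15). The rest have only unit neighbors. They contribute at most $\min(2n_1,A_2)$, which is covered by (16). Therefore
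$$n_{\rm eff}|\Delta\theta|^2\le Cs_n^2.\tag{17}$$

If $n_1\le A_2$, then (11) and (13) give
$$n(\Delta\tau_1)^2+B_2\{(\Delta\beta)^2+(\Delta\tau_2)^2\}\le Cs_n^2+CB_4|\Delta\theta|^2.$$
Since $B_4\le n_{\rm eff}$, (17) completes this case.

If $n_1>A_2$, then $B_2\le2n_1$, so (14) controls the second and third coordinates. By (10),
$$A_0(\Delta\tau_1)^2\le Cs_n^2+CA_2|\Delta\theta|^2.$$
Counting runs of unit gaps shows that $n\le3A_0+2n_{11}$. Since $A_2+n_{11}\le n_{\rm eff}$, (17) completes this case too.

*Proof of (b).* Suppose $s_n$ is bounded. By (15), each length $m\ge2$ occurs only finitely often. By (16), $A_4\to\infty$. Hence $A_2\to\infty$, so $n_1$ is bounded and $m_i\to\infty$.

Since $\delta_i\to0$, (10) forces $\Delta\tau_1=0$. Since $\sum\delta_i^2<\infty$ and $A_2\to\infty$, (10) and (11) force $\Delta\beta=\Delta\tau_2=0$. Then (11) and $A_4\to\infty$ force $\Delta\chi=0$. Fact 2 gives $\theta=\theta'$, a contradiction. ∎

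## Appendix E Results from Section 4

*Proof of Propositions 4(a) and 3(b).* Start at $\theta$ and change only $\vartheta_4$, by $c'(1+n_{\rm eff})^{-1/2}$ with $c'$ small. Call the resulting point $\theta'$. Integrating (9) along this path gives
$$\big\|\sqrt{L_n(\theta)}-\sqrt{L_n(\theta')}\big\|_2\le Cc'\le\tfrac12.$$
The two laws are therefore within $1/2$ in total variation, while $|\Delta\theta|\ge c(1+n_{\rm eff})^{-1/2}$. Le Cam's two-point bound proves Proposition 4(a).

If $n_{\rm eff}$ is bounded, the same estimate holds for any sufficiently small fixed change in $\vartheta_4$. One of the two coordinate systems is used for infinitely many $n$. Along that subsequence the same pair cannot be distinguished with vanishing error, which proves Proposition 3(b). ∎

The upper bounds follow the likelihood-ratio method of Ibragimov and Has'minskii (1981). We may assume $n_{\rm eff}\ge1$, since otherwise Proposition 4(b) and (d) follow from compactness.

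Let $\theta_0$ be the true value, and put $Z(\theta)=L_n(\theta)/L_n(\theta_0)$. Use the coordinates $u_j=\sqrt{\omega_j}\,\vartheta_j$, in which $d_n$ is Euclidean distance. Tile them by cubes of a fixed small side, so that every cube meeting $\Theta_0$ lies in $\Theta_1$. The embedding $W^{1,5}\subset C^0$ in dimension four, applied to $Z^{1/10}$, gives
$$\sup_{\rm cube}Z^{1/2}\le C\int_{\rm cube}Z^{1/2}F\,du,\qquad F=1+|\nabla_u\log L_n|^5.$$
By Hölder's inequality, Fact 5 and (9),
$$E_{\theta_0}[Z^{1/2}F]\le(E_{\theta_0}Z^{1/2})^{1/2}(E_\theta F^4)^{1/4}\le C\min\{1,s_n(\theta_0,\theta)^{-8}\}.$$
For $\mathcal U\subset\Theta_0$, let $\mathcal U^+$ be the union of the cubes meeting $\mathcal U$. Since $Z(\hat\theta_n)\ge1$,
$$\Pr\nolimits_{\theta_0}(\hat\theta_n\in\mathcal U)\le C\int_{\mathcal U^+}\min\{1,s_n(\theta_0,\theta)^{-8}\}\,du.\tag{18}$$

*Proof of Proposition 3(a).* Take $\Theta_1\subset\Theta_+$, and fix $\theta^*\in\Theta_0\setminus\{\theta_0\}$. We claim that on a small closed ball $\mathcal B$ around $\theta^*$, not containing $\theta_0$,
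$$\text{the set }\{\theta\in\mathcal B:s_n(\theta_0,\theta)\le t\}\text{ has }d_n\text{-diameter at most }Ct.$$
If $\Phi(\theta^*)\ne\Phi(\theta_0)$, apply Fact 6(a) to the pairs $(\theta_0,\theta)$. Otherwise $\theta^*\notin\mathcal Z$ by Fact 2, so Fact 6(a) applies to any two points of $\mathcal B$. In both cases the triangle inequality proves the claim. The set therefore has $u$-volume at most $Ct^4$.

By Fact 6(b), monotonicity and lower semicontinuity, $t^*_n=\inf_{\mathcal B}s_n(\theta_0,\cdot)\to\infty$. Let $\mathcal U$ be the part of $\Theta_0$ in the concentric ball of half the radius. For large $n$ we have $\mathcal U^+\subset\mathcal B$, and (18) is at most
$$C\sum_{j:\,2^j\ge t^*_n}2^{4j}\,2^{-8j}\longrightarrow0.$$
Finitely many such sets cover the complement in $\Theta_0$ of any open neighborhood of $\theta_0$. ∎

*Proof of Proposition 4(b)–(d).* For (b), choose $\Theta_1\subset\Theta_+$ on the same side of $\mathcal Z$ as $\Theta_0$. Facts 2 and 6(a) give $s_n\ge c\,d_n$ throughout $\Theta_1$. Then (18) gives
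$$\Pr\nolimits_{\theta_0}\{d_n(\hat\theta_n,\theta_0)>t\}\le Ct^{-4}.$$
Hence $Ed_n^2\le C$, which proves (b). For (c), consistency lets us apply the same argument in a small ball around $\theta_0$.

For (d), the inequality $n\le3A_0+2n_{11}$ gives $n_{\rm eff}\asymp n$. It remains to show that $\delta_i\ge c|\Delta\theta|$ for each fixed pair of gap lengths. This gives $s_n\ge c\,d_n$, and the argument for (b) applies.

The probabilities
$$\Pr(D_i=0)=(1-\pi)(1-b)^{m_i-1},\qquad\Pr(D_i=D_{i+1}=0)=(1-\pi)(1-b)^{m_i+m_{i+1}-1}$$
are smooth coordinates for $(a,b)$. The pair $(D_i,D_{i+1})$ is a finite Gaussian mixture. Its covariance matrices $\Sigma(k,k')$ have diagonal $(v_k,v_{k'})$ and off-diagonal entry $\gamma\rho[k][k']$, whose sign reveals that of $\rho$. Among the components with $k,k'\ge1$, the matrix
$$\Sigma(1,1)=\gamma\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix}$$
is singled out as follows. If $\rho\ge0$, it alone has the smallest trace. If $\rho<0$, it alone has the most negative off-diagonal entry, since then $0<[k]<1$ for $k\ge2$.

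Distinct Gaussian characteristic functions are linearly independent over the polynomials. The law of the pair therefore determines $\theta$. A direction in which the law has zero derivative must satisfy $\dot a=\dot b=0$, and then $\dot\Sigma(1,1)=0$. Thus the two probabilities, together with the characteristic function, are bi-Lipschitz in $\theta$, as required. ∎

*Details for Example 3.* Consider a gap of length $M\to\infty$. Given $Y$, the triple $(V_0,(S_M-S_0)/\sqrt M,V_{J_M})$ is Gaussian. Its covariance per coordinate converges almost surely to $\operatorname{diag}(\gamma,\tau_1,\gamma)$. Also, $Y_0$ and $Y_M$ become independent. So the law of $(X_0,(S_M-S_0)/\sqrt M,X_M)$ converges in total variation to a product, with stationary outer factors and middle factor $N(0,\tau_1I_2)$.

Choose the $j$th long gap so that this distance is at most $2^{-j-2}$ under both parameters. Replace the long-gap transitions by their product approximations, one at a time. Stationarity is preserved, so the errors add. Each data law is then within $1/4$ of a law with independent displacements, and that law is the same for the two parameters. The data laws are thus within $1/2$ of each other for all $n$.

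More generally, any positive probabilities $(p_0,p_1,p_2)$ for the number of flights in two steps arise from some $(a,b)$. Interchanging $(p_1,v_1)$ and $(p_2,v_2)$ preserves the two-step law. Since
$$\tau_1=\frac{(p_2+p_1/2)\,v_1v_2}{4v_1-v_2},$$
the interchange preserves $\tau_1$ exactly when
$$(p_1+2p_2)(4v_2-v_1)=(2p_1+p_2)(4v_1-v_2).$$
Letting $p_2/p_1\to1$ with $p_1\ne p_2$ gives distinct solutions with $v_2/v_1\to1$. Both values of $\rho$ then tend to $-1/2$. ∎
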